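\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\apl}{A_{\mathrm{PL}}}
\newcommand{\db}{d_{\mathrm{B}}}
\newcommand{\dht}{d_{\mathrm{HT}}}
\newcommand{\dhi}{d_{\mathrm{HI}}}
\newcommand{\dihc}{d_{\mathrm{IHC}}}
\newcommand{\dhc}{d_{\mathrm{HC}}}

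\title[Optimal stability for the homotopy type distance]{The Optimal Stability Theorem for the Persistent Homotopy Type Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frosini, Landi and M\'emoli proved that their persistent homotopy type distance $\dht$ bounds the bottleneck distance between persistence diagrams. We extend this theorem to all stable homotopy invariants. For $\R^n$-valued functions on compact polyhedra, every homotopy invariant pseudo-metric that is bounded by the $L^\infty$ distance is bounded by $3\dht$. On arbitrary spaces, the homotopy interleaving distance satisfies $\dhi\le 3\dht$. The constant $3$ is optimal for every $n\ge1$, even for piecewise linear functions on a simplex. It follows that the optimal constant for rectifying one-parameter homotopy commutative interleavings is also $3$, which corrects the value $2$ stated in the literature.
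\end{abstract}

\maketitle

\section{Introduction}

An invariant of functions is useful in data analysis only if it withstands small perturbations. For persistence diagrams this is guaranteed by the theorem of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}, which bounds the bottleneck distance $\db$ by the $L^\infty$ distance between two functions with a common domain. To compare functions whose domains are only homotopy equivalent, Frosini, Landi and M\'emoli introduced the persistent homotopy type distance $\dht$ and proved the following.

\begin{thm}[\cite{FLM}]\label{thm:flm}
For continuous real functions $\p$, $\psi$ on compact polyhedra $X$, $Y$, the sublevel set persistence diagrams in each degree $k$ satisfy
$$\db\big(\mathrm{Dgm}_k(\p),\mathrm{Dgm}_k(\psi)\big)\le\dht\big((X,\p),(Y,\psi)\big).$$
\end{thm}

Constant functions on a point show that the constant $1$ is sharp here. However, persistence diagrams record only a small part of the homotopy type of the sublevel set filtration $\Sub\p$. We ask whether \emph{every} $L^\infty$ stability theorem lifts to $\dht$, and at what cost.

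Call an extended pseudo-metric $d$ on the pairs $(X,\p)$, with $X$ a compact polyhedron and $\p:X\to\R^n$ continuous, \emph{admissible} if
\begin{itemize}
\item $d((X,\p),(X,\psi))\le\|\p-\psi\|_\infty$ for functions with a common domain;
\item $d((X,\p),(Y,\psi))=0$ whenever $\Sub\p$ and $\Sub\psi$ are weakly equivalent.
\end{itemize}
These are the axioms of Blumberg and Lesnick \cite{BL}, imposed only on compact polyhedra. They hold for the left-hand side of Theorem~\ref{thm:flm}, for the homotopy interleaving distance $\dhi$ of \cite{BL}, and for the interleaving distance in the homotopy category $\dihc$. All these distances are recalled in Section~\ref{sec:setting}. Our main result is the following pair of theorems.

\begin{restatable}{thm}{thmmain}\label{thm:main}
Let $n\ge1$, and let $\p:X\to\R^n$, $\psi:Y\to\R^n$ be continuous functions on topological spaces. Then
$$\dhi(\Sub\p,\Sub\psi)\le 3\,\dht\big((X,\p),(Y,\psi)\big).$$
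On compact polyhedra, moreover, $\dht=\dihc\le\dhi$, and every admissible $d$ satisfies $d\le\dhi\le3\,\dht$.
\end{restatable}

\begin{restatable}{thm}{thmsharp}\label{thm:sharp}
For all integers $n,m\ge1$ there are a simplex $\Delta$ and piecewise linear functions $\p,\psi:\Delta\to\R^n$, whose non-empty sublevel sets are simply connected, such that
$$\dht\big((\Delta,\p),(\Delta,\psi)\big)\le m\qquad\text{and}\qquad\dhi(\Sub\p,\Sub\psi)\ge 3m-2.$$
Hence the constant $3$ in Theorem~\ref{thm:main} is optimal for every $n$.
\end{restatable}

This determines the relationship between $\dht$ and $\dhi$, which was left open in the last section of \cite{FLM}. The distance $\dht$ is not the largest admissible pseudo-metric, and it falls short of the largest one by an optimal factor of $3$. Bauer, Bjerkevik and Fluhr \cite{BBF} proved tight results of a similar kind for distances between Reeb graphs.

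\subsection*{Relation to the rectification of interleavings}
The closest earlier work is that of Lanari and Scoccola \cite{LS}. They compare $\dhi$ with the homotopy commutative interleaving distance $\dhc$, which satisfies $\dhc\le\dihc\le\dht$. For $n\ge2$ they show that no multiple of $\dhc$ bounds $\dhi$. We know of no earlier bound for $\dhi$ in terms of $\dihc$ or $\dht$ in that range. The passage from $\dihc$ to $\dhi$ is also raised by Oudot and Waas \cite{OW}.

For $n=1$, Lanari and Scoccola show with a Toda bracket that $\dhi\le C\dhc$ forces $C\ge3/2$. Their Theorem~A, also quoted in \cite{BL}, asserts that $C=2$ works. \emph{Theorem~\ref{thm:sharp} shows that this value is incorrect}: for $m=3$ it gives $\dhc\le3$ and $\dhi\ge7$. Their method does give $C=3$, as we verify in Proposition~\ref{prop:hc}. So their conclusion that the distances are equivalent stands, and the optimal constant is $3$.

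\subsection*{The origin of the constant}
The upper bound comes from three consecutive interleavings between infinite mapping telescopes. The middle one is a filtered form of Mather's trick \cite{Mather}, which exchanges the composites $gf$ and $fg$.

The lower bound cannot come from one-parameter chain complexes over a field, for which the interleaving distances agree \cite{KNWY}. We use modules over a commutative cochain algebra instead. A homotopy interleaving yields a system of higher homotopies, and from it a matrix factorization of $z^2-y^2-y^3$; see Eisenbud \cite{Eis} for these two notions. This cubic factors in power series but not in polynomials, and a shift of $3m-2$ forces the factorization to be polynomial.

\subsection*{Organization of the paper}
Section~\ref{sec:setting} fixes the definitions and identifies $\dht$ with $\dihc$ on compact polyhedra. Theorem~\ref{thm:main} is proved in Section~\ref{sec:stability}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. We end with a short discussion.

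\section{Mathematical setting}\label{sec:setting}

We give $\R^n$ the product order $\preceq$ and the maximum norm. For $u\in\R^n$ and $\delta\in\R$, we write $u+\delta$ for $u+(\delta,\dots,\delta)$.

\begin{defn}[\cite{FLM}]
The pairs $(X,\p)$ and $(Y,\psi)$ are \emph{$\delta$-homotopy equivalent} if there are continuous maps $f:X\to Y$, $g:Y\to X$ and homotopies $H:gf\simeq\id_X$, $H':fg\simeq\id_Y$ such that, for all $t$,
$$\psi f\preceq\p+\delta,\qquad \p g\preceq\psi+\delta,\qquad \p H_t\preceq\p+2\delta,\qquad \psi H'_t\preceq\psi+2\delta .$$
The infimum of such $\delta\ge0$ is $\dht((X,\p),(Y,\psi))$.
\end{defn}

An \emph{$\R^n$-space} is a functor $F:\R^n\to\Top$, such as $\Sub\p(u)=\{x:\p(x)\preceq u\}$. We denote all structure maps by $\iota$ and put $F[\delta](u)=F(u+\delta)$. We write $F\simeq G$ if $F$ and $G$ are \emph{weakly equivalent}, that is, joined by a zigzag of objectwise weak homotopy equivalences. In the projective model structure all $\R^n$-spaces are fibrant. Therefore the morphisms of $\Ho(\Top^{\R^n})$ out of a cofibrant object are natural maps modulo natural homotopy. The same conventions apply to $\Z$-spaces.

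\begin{defn}[\cite{BL,LS}]
A \emph{$\delta$-interleaving} consists of morphisms $f:F\to G[\delta]$ and $g:G\to F[\delta]$ with $gf=\iota$ and $fg=\iota$. We say that $F$ and $G$ are \emph{$\delta$-homotopy interleaved} if some $F'\simeq F$ and $G'\simeq G$ are $\delta$-interleaved. The infimum of such $\delta$ is $\dhi(F,G)$. Interleavings of $F$ and $G$ in $\Ho(\Top^{\R^n})$ and in $\Ho(\Top)^{\R^n}$ define $\dihc(F,G)$ and $\dhc(F,G)$, respectively.
\end{defn}

One has $\dhc\le\dihc\le\dhi$. We use two auxiliary results of \cite{LS}, both independent of its Theorem~A.
\begin{itemize}
\item[(F1)] For every $n$, a $\delta$- and a $\delta'$-homotopy interleaving compose to a $(\delta+\delta')$-homotopy interleaving \cite[Proposition 2.3]{LS}; see also \cite[Section 4]{BL}.
\item[(F2)] Every object of $\Ho(\Top)^\Z$ is isomorphic to the image of a $\Z$-space, which is unique up to weak equivalence \cite[Lemma 3.4]{LS}.
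\end{itemize}

\subsection{Finite models}
The next two lemmas collect standard constructions. Let $Z$ be a finite simplicial complex, and let $\beta$ be a monotone map from its poset of simplices to a poset $Q$. We write $Z_\beta(q)$ for the subcomplex of simplices $s$ with $\beta(s)\le q$. If $Q=\R^n$, then $Z_\beta$ is a cofibrant $\R^n$-space, since each cell is attached freely at a single index. In that case $\hat\beta:Z\to\R^n$ denotes the function that is linear on the barycentric subdivision and equals $\beta(s)$ at the barycenter of $s$.

\begin{lem}\label{lem:pl}
\begin{enumerate}
\item The inclusion $Z_\beta\to\Sub\hat\beta$ is a weak equivalence.
\item Let $X$ be a compact polyhedron, $\p:X\to\R^n$ continuous, and $\eta>0$. There are a triangulation of $X$ and a monotone $\beta$ with values in $(\eta\Z)^n$ such that $X_\beta\subseteq\Sub\p\subseteq X_\beta[2\eta]$ and $\|\hat\beta-\p\|_\infty\le2\eta$.
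\end{enumerate}
\end{lem}

\begin{proof}
(1) A point $x\in\Sub\hat\beta(u)$ is a convex combination, with positive weights, of the barycenters of a chain $s_0\subset\dots\subset s_k$. The $s_i$ with $\beta(s_i)\preceq u$ form an initial segment, which is non-empty because $\beta(s_0)\preceq\hat\beta(x)$. Shrinking the other weights to zero and renormalizing does not increase $\hat\beta$. This is a deformation retraction onto $Z_\beta(u)$.

(2) Triangulate so that each coordinate of $\p$ varies by at most $\eta$ on each simplex. Let $\beta(s)$ be the least point of $(\eta\Z)^n$ that dominates $\p$ on $s$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $Q$ be a finite poset, and let $W:Q\to\Top$ be a functor whose values are weakly equivalent to compact polyhedra. Then there are a finite simplicial complex $Z$, a monotone $\beta$ with values in $Q$, and a natural weak equivalence $Z_\beta\to W$.
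\end{lem}

\begin{proof}
We build a polyhedron with subpolyhedra $Z(q)$ and compatible maps $Z(q)\to W(q)$, following a linear extension of $Q$. At stage $q$, the earlier maps give a map $a$ from $A=\bigcup_{q'<q}Z(q')$ to $W(q)$. Choose a weak equivalence $w:K\to W(q)$ from a compact polyhedron, and a piecewise linear $a':A\to K$ with $wa'\simeq a$. The graph of $a'$ embeds $A$ in $Z(q):=K\times\mathrm{Cone}(A)$. By homotopy extension, the weak equivalence $w\circ\mathrm{pr}_K$ is homotopic to an extension of $a$. Glue $Z(q)$ along $A$ to the polyhedron built so far. At the end, triangulate so that every $Z(q)$ is a subcomplex, and let $\beta(s)$ be the stage at which $s$ was added.
\end{proof}

\subsection{$\dht$ and interleavings in the homotopy category}
In \cite{FLM}, $\dht$ is described as an interleaving distance in a homotopy category of functions. We need the following variant.

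\begin{prop}\label{prop:ihc}
We have $\dihc(\Sub\p,\Sub\psi)\le\dht((X,\p),(Y,\psi))$, with equality if $X$ and $Y$ are compact polyhedra.
\end{prop}

\begin{proof}
A $\delta$-homotopy equivalence restricts to natural maps and natural homotopies on sublevel sets. This gives the inequality.

Conversely, let $\Sub\p$ and $\Sub\psi$ be $\delta$-interleaved in the homotopy category, and take $X_\beta$, $Y_{\beta'}$ from Lemma~\ref{lem:pl}(2). These are $\eps$-interleaved in the homotopy category, with $\eps=\delta+4\eta$. As they are cofibrant, this interleaving is represented by natural maps and natural homotopies. Their components at a large index are maps $f:X\to Y$, $g:Y\to X$ and homotopies $H,H'$, and all other components are restrictions of these. Since $x\in X_\beta(\p(x)+2\eta)$, we get $\psi f\preceq\p+\eps+2\eta$ and $\p H_t\preceq\p+2\eps+2\eta$, and similarly for $g$ and $H'$. Hence $\dht\le\delta+6\eta$ for every $\eta>0$.
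\end{proof}

\section{Stability of homotopy invariants with respect to $\dht$}\label{sec:stability}

\subsection{Rectifying interleavings}

\begin{prop}\label{prop:tel}
If two $\R^n$-spaces $F$ and $G$ are $\delta$-interleaved in $\Ho(\Top^{\R^n})$, then they are $3\delta$-homotopy interleaved.
\end{prop}

\begin{proof}
After cofibrant replacement there are natural maps $f:F\to G[\delta]$, $g:G\to F[\delta]$ and natural homotopies $gf\simeq\iota$, $fg\simeq\iota$.

The \emph{telescope} of a bi-infinite zigzag $\cdots\to A_k\leftarrow B_k\to A_{k+1}\leftarrow\cdots$ of $\R^n$-spaces is formed objectwise, by attaching the two ends of each cylinder $B_k\times[0,1]$ to $A_k$ and $A_{k+1}$. For $p,q:B\to A$, let $\Tel(p,q)$ be the telescope in which all left arrows are $p$ and all right arrows are $q$. A natural homotopy of $q$ does not change its weak equivalence class. Put
$$F'=\Tel\big(\iota,\iota:F[-\delta]\to F[\delta]\big),\qquad G'=\Tel\big(\iota,\iota:G[-\delta]\to G[\delta]\big).$$
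Let $F''$ and $G''$ be the telescopes of the periodic zigzags with periods
\begin{align*}
&F[\delta]\xleftarrow{\ \iota\ }F[-\delta]\xrightarrow{\ f\ }G\xleftarrow{\ \id\ }G\xrightarrow{\ g\ }F[\delta],\\
&F\xleftarrow{\ \id\ }F\xrightarrow{\ f\ }G[\delta]\xleftarrow{\ \iota\ }G[-\delta]\xrightarrow{\ g\ }F,
\end{align*}
respectively.

Corresponding terms of these two zigzags differ by a shift of $\pm\delta$, and structure maps commute with all the arrows. So the termwise structure maps form a strict $\delta$-interleaving of $F''$ and $G''$. For the same reason, $F'$ is strictly $\delta$-interleaved with $\Tel(\id_F,\id_F)=F\times\R\simeq F$, and $G'$ with $G\times\R\simeq G$.

Collapsing the mapping cylinders of $g$ gives $F''\simeq\Tel(\iota,gf)\simeq F'$. Collapsing those of $f$ gives $G''\simeq\Tel(\iota,fg)\simeq G'$. We now compose the three $\delta$-homotopy interleavings by (F1).
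\end{proof}

For one parameter a weaker hypothesis suffices. The idea of passing to even and odd indices is due to Lanari and Scoccola \cite{LS}; we include the proof to establish the constant.

\begin{prop}\label{prop:hc}
For $\R$-spaces, $\dhi\le3\,\dhc$.
\end{prop}

\begin{proof}
Let $F$ and $G$ be $\delta$-interleaved in $\Ho(\Top)^\R$, with $\delta>0$. By (F2), the sequence $\cdots\to F(0)\to G(\delta)\to F(2\delta)\to\cdots$ comes from a $\Z$-space $C$. Let $\mathrm{ev}(u)$ and $\mathrm{od}(u)$ be the even and the odd integer in $(u/\delta-1,u/\delta+1]$. By the uniqueness in (F2), $C\circ\mathrm{ev}\simeq F\circ(\delta\,\mathrm{ev})$ and $C\circ\mathrm{od}\simeq G\circ(\delta\,\mathrm{od})$. The right-hand sides are $\delta$-interleaved with $F$ and $G$. Also $C\circ\mathrm{ev}$ and $C\circ\mathrm{od}$ are $\delta$-interleaved, because $\mathrm{od}(u+\delta)=\mathrm{ev}(u)+1$ and $\mathrm{ev}(u+\delta)=\mathrm{od}(u)+1$. Apply (F1).
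\end{proof}

\subsection{Lifting all stability results}
Blumberg and Lesnick \cite{BL} prove that $\dhi$ is universal by realizing a homotopy interleaving with two functions on one space. We follow their strategy, but we must keep the space compact and the functions continuous.

\begin{prop}\label{prop:univ}
Every admissible $d$ satisfies $d\le\dhi$.
\end{prop}

\begin{proof}
Let $\delta>\dhi(\Sub\p,\Sub\psi)$, let $\eta>0$, and put $\Gamma=\eta\Z$. Let $K_0$, $K_1$ be the filtered complexes that Lemma~\ref{lem:pl}(2) associates with $\p$, $\psi$. Choose $N\in\Gamma$ such that all their simplices appear at indices in $[-N,N]^n$, and choose $\eps\in\Gamma\cap[\delta+4\eta,\delta+5\eta]$. By (F1) there are strictly $\eps$-interleaved $U_e\simeq K_e$, for $e\in\Z/2$.

For $u\in(\Gamma\cup\{\infty\})^n$ put
$$\bar U_e(u)=\big|\operatorname{colim}_{v\in\Gamma^n,\,v\preceq u}\mathrm{Sing}\,U_e(v)\big|.$$
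The interleaving passes to $\bar U_0,\bar U_1$, with $\infty+\eps=\infty$. For $v\in\Gamma^n$, let $\kappa v$ be obtained by replacing each coordinate larger than $N$ with $\infty$. Since $K_e$ is constant between $v$ and $\kappa v$, the map $\bar U_e(v)\to\bar U_e(\kappa v)$ is a weak equivalence.

Let $Q$ be the finite set of pairs $(u,e)$ with $u\in((\Gamma\cap[-N,N])\cup\{\infty\})^n$. Declare $(u,e)\le(v,e)$ if $u\preceq v$, and $(u,e)\le(v,e+1)$ if $u+\eps\preceq v$. This is a poset once we identify the two isomorphic elements with $u=(\infty,\dots,\infty)$. Apply Lemma~\ref{lem:finite} to $(u,e)\mapsto\bar U_e(u)$, obtaining $Z$ and $\beta$. For a simplex $s$ with $\beta(s)=(u,e)$, define coordinatewise
$$\gamma_e(s)=\min(u,N+\eta),\qquad\gamma_{e+1}(s)=\min(u+\eps,N+\eta).$$

Let $v\in\Gamma^n$ and $e\in\Z/2$. If all coordinates of $v$ are at least $-N$, then $Z_{\gamma_e}(v)=Z_\beta(\kappa v,e)$. Otherwise $Z_{\gamma_e}(v)$ and $K_e(v)$ are both empty. Hence $Z_{\gamma_e}\simeq K_e$ over $\Gamma^n$. The same holds over $\R^n$, since both functors factor through rounding down to $\Gamma^n$. Finally $\|\hat\gamma_0-\hat\gamma_1\|_\infty\le\eps$. Lemma~\ref{lem:pl}, admissibility and the triangle inequality now give
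$$d((X,\p),(Y,\psi))\le2\eta+\eps+2\eta\le\delta+9\eta.$$
As $\delta$ and $\eta$ were arbitrary, the claim follows.
\end{proof}

\thmmain*

\begin{proof}
Propositions~\ref{prop:tel} and~\ref{prop:ihc} give $\dhi\le3\dihc\le3\dht$. The statements about compact polyhedra follow from Propositions~\ref{prop:ihc} and~\ref{prop:univ}.
\end{proof}

\section{The constant $3$ is optimal}\label{sec:sharp}

Throughout this section, fix $m\ge1$ and put
$$c=3m-2,\qquad L=12m^2,\qquad L'=L-c .$$
Note that $L'\ge4mc$. A \emph{cdga} is a non-negatively graded commutative cochain algebra over $\Q$. Its differential is written $d$, and modules are right modules.

\subsection{An algebra of paths}
Consider the quiver with vertex set $V=\{0,\dots,L\}\times\Z/2$ and arrows of three types,
$$\tau:(r,e)\to(r-1,e),\qquad x:(r,e)\to(r-m,e+1),\qquad h:(r,e)\to(r-2m,e),$$
each present whenever both ends lie in $V$. Representing $e$ by $0$ or $1$, put
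$$\ell_{(r,e)}=\ell+(4L)^{2r+e+1},$$
where $\ell$ is an even number chosen below. An arrow from $i$ to $j$ has degree $\ell_i-\ell_j$ if its type is $\tau$ or $x$, and degree $\ell_i-\ell_j-1$ if its type is $h$. All these degrees are at least $2$.

We also write $\tau,x,h$ for the $V\times V$ matrices whose $(j,i)$ entry is the arrow of that type from $i$ to $j$, or zero if there is none. Let $\sigma$ be the diagonal matrix with entries $(-1)^e$. On the free graded commutative algebra generated by the arrows, define $d$ entrywise by
\begin{equation}\label{eq:d}
d\tau=0,\qquad dx=0,\qquad dh=\sigma(x^2-\tau^{2m}).
\end{equation}
Let $R$ be its quotient by the entries of $\tau x-x\tau$ and $\tau h-h\tau$ and by all monomials with more than $L$ factors. This ideal is closed under $d$, because $d(\tau h-h\tau)=\sigma(\tau x^2-x^2\tau)$ and $d$ increases the number of factors. Thus $R$ is a finite dimensional cdga with $R^0=\Q$ and $R^1=0$. It does not depend on $\ell$, and we take $\ell$ larger than its top degree.

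We identify a path with the product of its arrows, written from right to left. Consider the following matrices over $\Q[y]$:
$$\rho(\tau)=I,\quad
\rho(x)=\begin{pmatrix}0&1+y\\1&0\end{pmatrix},\quad
\rho(h)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
D=\begin{pmatrix}0&-y(1+y)\\y&0\end{pmatrix}.$$
Direct multiplication gives
\begin{equation}\label{eq:mf}
\begin{gathered}
D\rho(x)+\rho(x)D=0,\qquad D\rho(h)+\rho(h)D=yI=\rho(x)^2-I,\\
\rho(h)^2=0,\qquad D^2=-(y^2+y^3)I.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:paths}
Let $i\ne j$ be vertices and $0\le p\le L$. The homogeneous component $R_p(i,j):=R^{\ell_i-\ell_j-p}$ is spanned by the paths from $i$ to $j$ with exactly $p$ arrows of type $h$. There is a linear map $\rho:R_p(i,j)\to M_2(\Q[y])$ that sends each path to the product of the matrices of its arrows.
\end{lem}

\begin{proof}
Consider a multiset of at most $L$ arrows, of which $p'$ have type $h$. Let $v_k$ be the number of its arrows leaving the vertex $k$ minus the number entering $k$. Its degree is $\sum_kv_k\ell_k-p'$, and $\sum_kv_k=0$. Equating this degree with $\ell_i-\ell_j-p$ gives a vanishing integer combination of distinct powers of $4L$, with coefficients of absolute value at most $L+1$. All these coefficients must be zero. So $p'=p$, $v_i=1$, $v_j=-1$, and the other $v_k$ vanish. As the quiver has no directed cycles, the multiset is the set of arrows of a unique path from $i$ to $j$.

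Therefore these paths form a basis, in this degree, of the free algebra modulo monomials with more than $L$ factors. By the same argument, the remaining relations in this degree are spanned by differences of two paths that are related by exchanging an adjacent $\tau$ and $x$, or an adjacent $\tau$ and $h$. Since $\rho(\tau)=I$, the map $\rho$ vanishes on them.
\end{proof}

In particular, for $i=(r,e)$ and $j=(r-1,e)$, the space $R_0(i,j)$ is the line spanned by the arrow $\tau$, and $R_1(i,j)=0$. So this arrow is non-zero in $H(R)$.

For $a\in R_p((r,e),(r',e'))$, define the \emph{parity} $\bar a=p+e+e'\in\Z/2$ and put $\partial a=(-1)^{e'}da$. Arrows of type $\tau$ are then even, and arrows of types $x$ and $h$ are odd. So $\rho(a)$ is antidiagonal whenever $a$ is odd. For composable elements, $\partial(ab)=(\partial a)b+(-1)^{\bar a}a\,\partial b$. By \eqref{eq:d} and \eqref{eq:mf}, the identity
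\begin{equation}\label{eq:rho}
\rho(\partial a)=D\rho(a)-(-1)^{\bar a}\rho(a)D
\end{equation}
holds for arrows. By the Leibniz rule it holds for all such $a$.

\subsection{Realization by finite complexes}
For $i\in V$ let $A_i=R[b_i]/(b_i^2)$, where $b_i$ is a cocycle of degree $\ell_i$. An arrow $a:i\to j$ of type $\tau$ or $x$ defines a map of cdgas $A_i\to A_j$, which is the identity on $R$ and sends $b_i$ to $b_ja$. For each $e$, the arrows of type $\tau$ give a diagram
$$A_{(\bullet,e)}:\qquad A_{(L,e)}\to\dots\to A_{(0,e)}.$$

Let $\apl$ denote Sullivan's cdga of polynomial forms on a space. We use the following form of Sullivan's realization theorem; see \cite[\S\S 8--10]{BG} and \cite[\S 17]{FHT}. Spatial realization, applied to a functorial cofibrant replacement, is a contravariant functor $A\mapsto\langle A\rangle$ from cdgas to spaces. It sends quasi-isomorphisms to weak equivalences. If $H^0(A)=\Q$, $H^1(A)=0$ and $H(A)$ has finite type, then $\langle A\rangle$ is simply connected, and $\apl\langle A\rangle$ is joined to $A$ by a natural zigzag of quasi-isomorphisms.

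\begin{lem}\label{lem:real}
There are $\Z$-spaces $W_0,W_1$, which are $m$-interleaved in $\Ho(\Top^\Z)$, with these properties:
\begin{enumerate}
\item $W_e(r)$ is empty for $r<0$, a simply connected finite CW complex for $0\le r\le L$, and a point for $r>L$;
\item over $\{0,\dots,L\}$, the diagram $\apl W_e$ is joined to $A_{(\bullet,e)}$ by a zigzag of natural quasi-isomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E_e(r)=\langle A_{(r,e)}\rangle$ for $0\le r\le L$. Extend this by the empty space for $r<0$ and by a point for $r>L$. Since $\tau x=x\tau$, the arrows of type $x$ give natural maps $E_e\to E_{e+1}[m]$.

Let $\Omega$ be the cdga of polynomial forms in one variable $t$. For $i=(r,e)$ and $j=(r-2m,e)$, define a map $A_i\to A_j\otimes\Omega$ of cdgas under $R$ by
$$b_i\longmapsto b_j\big(\tau^{2m}+d(t\,\sigma h)\big)_{ji}.$$
It restricts to $\tau^{2m}$ at $t=0$ and to $x^2$ at $t=1$. It is natural in $r$ because $\tau h=h\tau$. The two end inclusions $\langle A_j\rangle\to\langle A_j\otimes\Omega\rangle$ are sections of one natural weak equivalence, so they agree in the homotopy category of diagrams. Hence $E_0$ and $E_1$ are $m$-interleaved in $\Ho(\Top^\Z)$.

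Replace each $E_e$ by a weakly equivalent increasing sequence of CW complexes and subcomplexes, which is cofibrant. The interleaving is then represented by natural maps $f:E_e\to E_{e+1}[m]$ and natural homotopies $H:E_e\times[0,1]\to E_e[2m]$ from $\iota$ to $ff$.

We construct $W_e(r)$ and a rational homology isomorphism $\pi:W_e(r)\to E_e(r)$ by induction on $r=0,\dots,L$. By compactness, some non-empty finite subcomplex $K\subseteq E_e(r)$ contains the images of the three maps
$$\iota\pi\ \text{ on }W_e(r-1),\qquad f\pi\ \text{ on }W_{e+1}(r-m),\qquad H(\pi\times\id)\ \text{ on }W_e(r-2m)\times[0,1].$$
Attach finitely many cells of dimension $1$ and $2$ to make $K$ simply connected. The map to $E_e(r)$ extends over them, since $E_e(r)$ is simply connected. The relative rational homology of the resulting map has finite total dimension. By the rational Hurewicz theorem, its lowest non-zero group has a basis of relative homotopy classes. Attaching one cell for each basis element kills that group and changes no other. After finitely many steps we obtain $W_e(r)\supseteq K$ and $\pi$.

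The three displayed maps, regarded as maps into $K\subseteq W_e(r)$, define $\iota$, $f$ and $H$ for $W$. They commute with $\pi$ and take values in $K$, on which $\pi$ is injective. So the naturality of $f$ and $H$, and the end conditions on $H$, are inherited from $E$. These identities persist when we set $W_e(r)$ equal to a point for $r>L$.
\end{proof}

\subsection{The obstruction}
We say that a matrix or operator indexed by vertices has \emph{type} $(w,k,p)$ if it sends the index $(r,e)$ to $(r-w,e+k)$ and lowers degrees by $p$. It is zero on the indices with $r<w$. For a matrix over $R$ this means that the entry from $i=(r,e)$ to $j=(r-w,e+k)$ lies in $R_p(i,j)$, and that all other entries vanish.

\begin{lem}\label{lem:transfer}
Suppose that $W_0$ and $W_1$ are $c$-homotopy interleaved. Then there are matrices over $R$, indexed by the vertices with $r\le L'$,
$$S_k\ \text{ of type }(kc,k,k-1)\quad(k\ge1),\qquad T_k\ \text{ of type }(kc+1,k,k)\quad(k\ge0),$$
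such that $T_0=\tau$ and, for a central even variable $z$, the sums $S=\sum S_kz^k$ and $T=\sum T_kz^k$ satisfy
\begin{equation}\label{eq:mc}
\partial S=z^2T^{2c}-S^2,\qquad\partial T=TS-ST.
\end{equation}
\end{lem}

\begin{proof}
The proof is a homotopy transfer argument. Let $U_e\simeq W_e$ be strictly $c$-interleaved, and put $C_{(r,e)}=\apl U_e(r)$. The structure maps and the interleaving induce cdga maps
$$\mathsf t:C_{(r,e)}\to C_{(r-1,e)},\qquad\mathsf s:C_{(r,e)}\to C_{(r-c,e+1)},\qquad\mathsf{st}=\mathsf{ts},\qquad\mathsf s^2=\mathsf t^{2c}.$$
By Lemma~\ref{lem:real}(2), $H(C_i)=H(R)\oplus b_iH(R)$ for $i\in V$, and the first summand is $H^{<\ell}(C_i)$. The map $\mathsf t$ is the identity on this summand, and it sends $b_i$ to a non-zero class.

\emph{Step 1: modules.} Let $\tilde R\to R$ be a Sullivan model. By the lifting property of Sullivan algebras \cite[\S 12]{FHT}, there is a cdga map $\tilde R\to C_{(L,0)}$ inducing an isomorphism onto $H^{<\ell}$. For each $i=(r,e)$ with $r\le L'$, there is a unique composite of maps $\mathsf s$ and $\mathsf t$ from $C_{(L,0)}$ to $C_i$. This makes $C_i$ an $\tilde R$-algebra, and makes $\mathsf s$ and $\mathsf t$ linear over $\tilde R$.

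On $H^{<\ell}$, the map $\mathsf s:C_{(L,0)}\to C_{(L',1)}$ is injective because $\mathsf s^2=\mathsf t^{2c}$. It is then bijective by a dimension count. Hence $H(\tilde R)\to H^{<\ell}(C_i)$ is an isomorphism for every $i$ with $r\le L'$. From now on we consider only these $i$.

Let $M_i$ be the mapping fibre of $\tilde R\to C_i$ in dg $\tilde R$-modules. Then $H(M_i)$ is free over $H(\tilde R)$ on the class of degree $\ell_i+1$ that corresponds to $b_i$. Kill this class with a free generator $\tilde b_i$ of degree $\ell_i$. The result is an acyclic dg module $N_i=M_i\oplus\tilde b_i\tilde R$. Put $M=\bigoplus M_i$ and $N=\bigoplus N_i$. The operators $\mathsf s$ and $\mathsf t$ act on $M$ and satisfy the same relations as before.

\emph{Step 2: extension to $N$.} Give an $\tilde R$-linear map $a:N_{(r,e)}\to N_{(r',e')}$ of degree $-p$ the parity $p+e+e'$, and put $\partial a=(-1)^{e'}(d\circ a-(-1)^pa\circ d)$. Then $\partial^2=0$, and $\partial$ satisfies the Leibniz rule for this parity. On $M$, the operators $S=z\mathsf s$ and $T=\mathsf t$ solve \eqref{eq:mc}. We extend their coefficients to operators on $N$ of the stated types, in the order $T_0,S_1,T_1,S_2,T_2,\dots$, so that \eqref{eq:mc} holds. Note that every $S_k$ is odd and every $T_k$ is even.

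At each step we must solve $\partial a=F$, where $F$ is a coefficient of a right-hand side of \eqref{eq:mc}. It involves only earlier operators. By the equations for those operators, $\partial F$ is the corresponding coefficient of one of
\begin{gather*}
z^2(T^{2c}S-ST^{2c})-(z^2T^{2c}-S^2)S+S(z^2T^{2c}-S^2),\\
(TS-ST)S+T(z^2T^{2c}-S^2)-(z^2T^{2c}-S^2)T+S(TS-ST).
\end{gather*}
Both expressions are identically zero, so $\partial F=0$. Let $a'$ extend the prescribed operator on $M$ by $a'(\tilde b_i)=0$. Then $F-\partial a'$ is a cocycle that vanishes on $M$. Its blocks lie in the complexes $\mathrm{Hom}_{\tilde R}(N_i/M_i,N_j)$, which are shifts of $N_j$ and hence acyclic. So $F-\partial a'=\partial a''$ for some $a''$ of the required type that vanishes on $M$. Take $a=a'+a''$.

\emph{Step 3: passage to $R$.} All these operators preserve $M$, so they induce matrices on $N/M=\bigoplus\tilde b_i\tilde R$. As the $\ell_i$ are even, $\partial$ acts on their entries by $(-1)^{e'}d$. Applying $\tilde R\to R$ gives matrices of the stated types that satisfy \eqref{eq:mc}.

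The chain map $T_0$ extends $\mathsf t$. By naturality of the connecting isomorphism $H^*(N/M)\cong H^{*+1}(M)$, its entry from $(r,e)$ to $(r-1,e)$ is non-zero in cohomology. That entry is therefore a non-zero rational multiple of the arrow $\tau$. Rescaling the generators $\tilde b_{(r,e)}$, successively in $r$, we achieve $T_0=\tau$.
\end{proof}

\begin{prop}\label{prop:obstruction}
The $\Z$-spaces $W_0$ and $W_1$ are not $(3m-2)$-homotopy interleaved.
\end{prop}

\begin{proof}
Suppose they are, and apply $\rho$ to the entries of the matrices of Lemma~\ref{lem:transfer}. Since $\rho(h)^2=0$ and $\rho(\tau)=I$, a path with non-zero image has an arrow $x$ between any two arrows $h$.

Such a path in an entry of $T_k$ has $k$ arrows $h$, and hence at least $k-1$ arrows $x$. The number of its arrows $x$ is congruent to $k$ modulo $2$, so it is at least $k$. The path therefore lowers $r$ by at least $3mk$. This gives $3mk\le(3m-2)k+1$, that is, $k=0$.

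Such a path in an entry of $S_k$ has $k-1$ arrows $h$ and at least $k-2$ arrows $x$. This gives $3mk-4m\le(3m-2)k$, that is, $k\le2m$. We have shown that
\begin{equation}\label{eq:vanish}
\rho(T_k)=0\ \text{ for }k\ge1,\qquad\rho(S_k)=0\ \text{ for }k>2m .
\end{equation}

By \eqref{eq:rho} and \eqref{eq:vanish}, the second equation of \eqref{eq:mc} becomes $\rho(\tau S_k)=\rho(S_k\tau)$. So, for $1\le k\le 2m$, the image under $\rho$ of the entry of $S_k$ with source $(r,e)$ is the same for all $kc\le r\le L'$. Call it $\Phi_{k,e}$, and set $\Phi_{k,e}=0$ for $k>2m$. These matrices are antidiagonal, since $S_k$ is odd. The first equation of \eqref{eq:mc}, at the source $(L',e)$, now gives
\begin{equation}\label{eq:phi}
D\Phi_{k,e}+\Phi_{k,e}D+\sum_{l=1}^{k-1}\Phi_{k-l,\,e+l}\,\Phi_{l,e}=\begin{cases}I&\text{if }k=2,\\0&\text{otherwise}\end{cases}
\end{equation}
for $1\le k\le4m$, because $L'\ge4mc$. For $k>4m$ every term of \eqref{eq:phi} is zero. Thus \eqref{eq:phi} holds for all $k\ge1$.

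Let $P_0$ and $P_1$ be two copies of $\Q[y,z]^2$, and regard $\Phi_{k,e}$ as a map $P_e\to P_{e+k}$. Let $\mathcal D$ be the endomorphism of $P_0\oplus P_1$ whose restriction to $P_e$ is the finite sum $D+\sum_kz^k\Phi_{k,e}$. By \eqref{eq:mf} and \eqref{eq:phi},
$$\mathcal D^2=\omega\cdot\id,\qquad\omega=z^2-y^2(1+y).$$
All the $2\times2$ blocks of $\mathcal D$ are antidiagonal. So $\mathcal D$ exchanges the span of the first basis vectors of $P_0,P_1$ with the span of their second basis vectors. Let $B\in M_2(\Q[y,z])$ be its matrix from the former span to the latter, and $B'$ its matrix in the other direction. Then
$$B'B=\omega I,\qquad B|_{z=0}=yI.$$

The polynomial $\omega$ is irreducible, because $1+y$ is not a square in $\Q(y)$. Since $\det B$ divides $\omega^2$, it is a constant multiple of a power of $\omega$. As $\omega$ vanishes at both $(y,z)=(0,0)$ and $(-1,0)$, the polynomial $\det B$ takes the same value at these two points. But $\det B|_{z=0}=y^2$ takes the values $0$ and $1$ there. This is a contradiction.
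\end{proof}

\subsection{The examples}
It remains to turn $W_0$ and $W_1$ into functions.

\thmsharp*

\begin{proof}
First let $n=1$. Apply Lemma~\ref{lem:finite} to the restrictions of $W_0$ and $W_1$ to $\{0,\dots,L\}$. The two resulting complexes embed as subcomplexes of one simplex $\Delta$. Extend their monotone maps $\beta_0,\beta_1$ to $\Delta$ by the value $L+1$, and put $\p=\hat\beta_0$, $\psi=\hat\beta_1$. By Lemma~\ref{lem:pl}(1),
$$\Sub\p\simeq W_0(\lfloor\cdot\rfloor),\qquad\Sub\psi\simeq W_1(\lfloor\cdot\rfloor).$$
So the non-empty sublevel sets are simply connected. Lemma~\ref{lem:real} and Proposition~\ref{prop:ihc} give $\dht=\dihc\le m$. If $\dhi<3m-2$, there would be a $(3m-2)$-homotopy interleaving. Its restriction to $\Z$ would contradict Proposition~\ref{prop:obstruction}.

For general $n$, use $(\p,\dots,\p)$ and $(\psi,\dots,\psi)$. This changes neither $\dht$ nor the collection of sublevel sets. A homotopy interleaving over $\R^n$ restricts to one over the diagonal, so the lower bound persists.

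Finally, $\dhi$ is admissible and $(3m-2)/m\to3$. Hence no smaller constant works in either part of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The ratio $3$ is attained on a non-compact polyhedron. Let $(\Delta_m,\p_m,\psi_m)$ be the examples above for $n=1$. On $\bigsqcup_m\Delta_m$ take the functions $\p_m/m+10m$ and $\psi_m/m+10m$, so that $\dht\le1$. In both filtrations the $m$-th path component is born at $10m$ and never merges with another. An $\eps$-homotopy interleaving with $\eps<3$ would therefore match the $m$-th components with each other, forcing $\eps\ge3-2/m$ for all $m$. Together with Theorem~\ref{thm:main}, this gives $\dhi=3$ and $\dht=1$.
\end{rem}

\section{Discussion}

For real functions on compact polyhedra, Theorem~\ref{thm:flm} now sits in the chain
$$\db\le\dhc\le\dihc=\dht\le\dhi\le3\,\dhc\le3\,\dht .$$
The inequalities $\dht\le\dhi\le3\dht$ hold for any number of parameters, and the factor $3$ cannot be lowered in any of these statements. To prove that a homotopy invariant of filtrations is stable for $\dht$, it is thus enough to prove $L^\infty$ stability on a fixed compact domain.

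The dimension of our examples grows very quickly with $m$. We do not know the best constant for polyhedra of a given dimension, nor whether the ratio $3$ is attained by a single pair of functions on compact polyhedra.

\end{document}
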